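\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Scal}{Scal}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\title[Hawking's theorem for scalar fields]{Hawking's singularity theorem for
scalar fields with unbounded potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the Einstein equations in dimension $n+1$ coupled to scalar fields
with a potential $V\geq0$, such as the massive Klein-Gordon field, for which the
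strong energy condition fails. We prove Hawking's singularity theorem under a
condition on the initial data only, with no bound on the field at later times.
The required rate of contraction is the least nonnegative subsolution $W$ of a
Hamilton-Jacobi equation on the space of field values. Among the spacetimes
obeying the Ricci inequality that the Einstein equations imply, this threshold
is optimal and the case of equality is rigid. For one field, $W$ is finite
exactly when $e^{-4|y|/\sqrt n}V(y)$ is bounded and integrable. Using the wave
equation as well, we treat regular potentials of arbitrarily fast growth and
nonminimal coupling.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We consider the Einstein-scalar field equations
\begin{equation}\label{ES}
\Ric=\phi^*G+\frac{2}{n-1}V(\phi)\,g,\qquad \Box\phi=\nabla V(\phi)
\quad\text{in }M,
\end{equation}
where $(M,g)$ is a connected, time-oriented, smooth Lorentzian manifold of
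dimension $n+1\geq3$ and signature $(-,+,\dots,+)$, the field $\phi$ is a smooth
map from $M$ to a Riemannian manifold $(N,G)$, $\Box\phi$ is the trace of
$\nabla d\phi$, and $V$ is a smooth function on $N$. The choice $N=\R$,
$V(y)=\frac12m^2y^2$ gives the Einstein-Klein-Gordon equations. We denote by
$|\cdot|$ and $d(\cdot,\cdot)$ the norm and the distance of $N$, and we put
\[
U=\frac{2}{n-1}V.
\]

Our results are stated under the following hypotheses.
\begin{itemize}
\item[(H1)] $N$ is complete and connected, and $V\geq0$.
\item[(H2)] For every unit timelike vector $X$,
\[
\Ric(X,X)\geq|d\phi(X)|^2-U(\phi).
\]
\item[(H3)] $\Sigma$ is a smooth spacelike Cauchy hypersurface of $M$.
\end{itemize}
Solutions of \eqref{ES} satisfy (H2) with equality. The inequality persists if
one adds further matter that obeys the strong energy condition, however it
exchanges energy with $\phi$.

For a spacelike hypersurface with future unit normal $\nu$, we write
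$k(Y,Z)=g(\nabla_Y\nu,Z)$ and $\theta=\tr k$, so that $\theta<0$ means
contraction. The \emph{lifespan} $\tau(\Sigma)\in(0,\infty]$ is the supremum of
the lengths of future directed timelike curves starting on $\Sigma$. If it is
finite, then all timelike geodesics are future incomplete.

Hawking's theorem \cite{Haw} is the case $V=0$: if $\theta\leq-\delta<0$ on
$\Sigma$, then $\tau(\Sigma)\leq n/\delta$. It extends to bounded $V$, when
$\sup_\Sigma\theta<-\sqrt{n\sup U}$; see Borde \cite{Bor} and Andersson-Galloway
\cite[Proposition 3.3]{AG}. These results do not cover the massive Klein-Gordon
field, whose violation of the strong energy condition is noted already in
\cite[p.~95]{HE}, nor the unbounded potentials used for inflation and for the
Higgs field. The obstacle is real, since a closed universe filled with a massive
scalar field can bounce \cite{Page}.

Fewster-Galloway \cite{FG} proved timelike incompleteness for the
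Einstein-Klein-Gordon equations on the assumption that $\phi$ obeys a prescribed
constant or exponential bound in the whole future of $\Sigma$. As they point
out, this can be read as an alternative: either the spacetime is incomplete, or
the field exceeds a certain size somewhere in the future. The later theorems of
Brown-Fewster-Kontou \cite{BFK}, Fewster-Kontou \cite{FK} and
Graf-Kontou-Ohanyan-Schinnerl \cite{GKOS} also require a bound on the field along
the evolution. Such a bound cannot be checked on the data, and it is not
expected to hold, because a scalar field typically diverges at the singularity.
In a different direction, Oude Groeniger-Petersen-Ringstr\"om \cite{OPR} (see
also \cite{Fra}) obtain curvature blow-up from conditions on the data. They
require an algebraic condition on the eigenvalues of $k$, and a mean curvature
that is large in terms of high Sobolev norms of the normalized data. To our
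knowledge it has remained open whether, as in Hawking's theorem, pointwise
contraction alone forces a singularity.

We show here that it does, and we determine how much contraction is needed. For
example, any solution of the Einstein-Klein-Gordon equations which satisfies (H3)
and
\begin{equation}\label{KG}
\theta\leq-m\sqrt{\frac{n}{n-1}\Big(|\phi|^2+\frac n4\Big)}-\delta
\quad\text{on }\Sigma
\end{equation}
has $\tau(\Sigma)\leq n/\delta$. Nothing is assumed about $\phi$ away from
$\Sigma$ or about its derivatives, and $\Sigma$ need not be compact. For $m=0$
this is Hawking's estimate. By time reversal, all our results have counterparts
on past singularities of expanding universes.

The point is to use the term $|d\phi(X)|^2$ in (H2). To reach values where $U$ is
large the field must move, and its motion focuses geodesics. The balance between
the two effects is described by the Hamilton-Jacobi equation
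\begin{equation}\label{HJ}
H(y,Dw,w)=0\ \text{ in }N,\qquad H(y,p,u)=\frac14|p|^2+U(y)-\frac{u^2}{n},
\end{equation}
whose Lagrangian is
\[
L(y,\xi,u)=|\xi|^2+\frac{u^2}{n}-U(y).
\]
Let $\cS$ be the set of locally Lipschitz functions $w\colon N\to[0,\infty)$
such that $H(y,Dw,w)\leq0$ almost everywhere. We define the \emph{threshold}
\[
W(y)=\inf\{w(y):w\in\cS\},
\]
with $W\equiv\infty$ if $\cS$ is empty.

Equations of this type have a history in relativity. Boucher \cite{Bou} and
Townsend \cite{Tow} use a superpotential on $N$ to compensate a negative
potential in the positive energy theorem, and Gromov's $\mu$-bubbles \cite{Gro}
rest on a similar inequality. Salopek-Bond \cite{SB} express the Hubble rate of
long-wavelength cosmologies through \eqref{HJ} with $(n-1)/n^2$ in place of
$1/4$.

The singularity theorem is proved in Section 2. In Section 3 we represent $W$ as
a value function and decide when it is finite. Section 4 shows that every
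smaller rate of contraction occurs in a complete spacetime satisfying (H2), and
Section 5 treats the case of equality. This optimality refers to the class (H2).
For solutions of \eqref{ES} with a single field we do not determine the exact
threshold: we show that the best constant in place of $n/4$ in \eqref{KG} lies
between $(n-1)/n$ and $n/4$, and these agree only for $n=2$. In Section 6 the
wave equation is used to reach potentials for which $W\equiv\infty$, and in
Section 7 to handle nonminimal coupling. Two classical facts on normal geodesics
are recalled in the appendix.

\section{Comparison with subsolutions}

The following theorem is the basis of the paper.

\begin{theorem}\label{main}
Assume \textup{(H1)--(H3)}. Let $w\in\cS$ and $\delta>0$. If
\[
\theta\leq-w(\phi)-\delta\quad\text{on }\Sigma,
\]
then $\tau(\Sigma)\leq n/\delta$.
\end{theorem}

\begin{corollary}\label{corKG}
Let $N$ be a Euclidean space and $V(y)=\frac12m^2|y|^2$ with $m>0$. Then
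\textup{(H2)}, \textup{(H3)} and \eqref{KG} imply $\tau(\Sigma)\leq n/\delta$.
\end{corollary}

\begin{proof}
The function $w(y)=m\big(\frac n{n-1}(|y|^2+\frac n4)\big)^{1/2}$ belongs to
$\cS$, because
\[
\frac14|Dw|^2\leq\frac{nm^2}{4(n-1)}=\frac{w^2}{n}-U.\qedhere
\]
\end{proof}

We prepare two lemmas for the proof of Theorem \ref{main}. A continuous,
piecewise smooth curve $(\gamma,u)\colon[0,T]\to N\times\R$ is called
\emph{admissible} if
\[
\dot u\geq L(\gamma,\dot\gamma,u)\quad\text{almost everywhere}.
\]

\begin{lemma}\label{chain}
Let $w\in\cS$ and set $E=w^2/n-U$. Then $E\geq0$. If $\gamma$ is a locally
Lipschitz curve in $N$, then
\begin{equation}\label{chain.1}
\frac{d}{dt}w(\gamma)\leq2\sqrt{E(\gamma)}\,|\dot\gamma|
\leq L(\gamma,\dot\gamma,w(\gamma))
\end{equation}
at every time where $\gamma$ and $w\circ\gamma$ are differentiable.
\end{lemma}

\begin{proof}
The function $E$ is continuous and $|Dw|^2\leq4E$ almost everywhere. Hence
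$E\geq0$, and on a small convex ball $B$ the Lipschitz constant of $w$ is at most
$2\sup_B\sqrt E$. Shrinking $B$ to $\gamma(t)$ gives the first inequality. The
second is $2\sqrt E|\dot\gamma|\leq|\dot\gamma|^2+E$.
\end{proof}

\begin{lemma}\label{ode}
Let $w\in\cS$, let $(\gamma,u)$ be admissible on $[0,T]$, and set
$z=u-w(\gamma)$. If $z(0)\geq0$, then $z\geq0$ on $[0,T]$. If
$z(0)\geq\delta>0$, then $T<n/\delta$.
\end{lemma}

\begin{proof}
The function $z$ is Lipschitz. By \eqref{chain.1}, almost everywhere,
\[
\dot z\geq L(\gamma,\dot\gamma,u)-L(\gamma,\dot\gamma,w(\gamma))
=\frac{z+2w(\gamma)}{n}\,z.
\]
The coefficient of $z$ is bounded, so $z(0)\geq0$ implies $z\geq0$. Since
$w\geq0$, it follows that $\dot z\geq z^2/n$. If $z(0)\geq\delta$, integration
gives $0<1/z(T)\leq1/\delta-T/n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $0<T<\tau(\Sigma)$, and take the geodesic $\alpha$ and the function $u$ on
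$[0,T]$ given by Lemma \ref{focus}. By (H2), the pair $(\phi\circ\alpha,u)$ is
admissible, and $u(0)=-\theta(\alpha(0))\geq w(\phi(\alpha(0)))+\delta$. Lemma
\ref{ode} gives $T<n/\delta$.
\end{proof}

\begin{remark}
(1) Hypothesis (H2) is preserved when $V$ is increased. A potential of variable
sign is therefore handled by passing to a smooth nonnegative majorant.

(2) If $V>0$ and $|DV|\leq\beta V$ with $\beta<4/\sqrt n$, then
$(1-n\beta^2/16)^{-1/2}\sqrt{nU}$ belongs to $\cS$. Since $W\geq\sqrt{nU}$, the
threshold of a slowly varying potential is close to the de Sitter rate
$\sqrt{nU}$ at the \emph{initial} value of the field.
\end{remark}

\section{The threshold as a value function}

For $y\in N$, let $\cB(y)$ be the set of all values $u(0)$, where $(\gamma,u)$ is
admissible on some interval $[0,T]$, $\gamma(0)=y$ and $u(T)<0$. These are the
rates of contraction which can be turned into expansion.

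\begin{theorem}\label{value}
Assume \textup{(H1)}. Then
\begin{equation}\label{repr}
W(y)=\sup\cB(y)\quad\text{for all }y\in N,
\end{equation}
and
\begin{equation}\label{harnack}
\sqrt{nU(y')}\leq W(y')\leq e^{2d(y,y')/\sqrt n}\,W(y)
\quad\text{for all }y,y'\in N.
\end{equation}
If $W$ is finite at one point, then $W\in\cS$ and $-W$ is a viscosity solution
of \eqref{HJ}.
\end{theorem}

Formula \eqref{repr} is an implicit variational principle of the kind developed
in \cite{WWY,IWWY} for Hamiltonians that depend on the unknown, and the last
assertion is analogous to \cite[Theorem 6.1]{IWWY}. Those results concern closed
manifolds and Hamiltonians that are Lipschitz in $u$, so we argue directly.

\begin{proof}
Put $\Phi(y)=\sup\cB(y)$. Let $(\gamma,u)$ be as in the definition of $\cB(y)$
and let $c\leq u(0)$. The solution of
\begin{equation}\label{ric}
\dot v=L(\gamma,\dot\gamma,v),\qquad v(0)=c,
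\end{equation}
stays below $u$, and it is bounded below because $\dot v\geq-U(\gamma)$. Thus it
exists on $[0,T]$ and $v(T)<0$. This shows that $\cB(y)$ contains every
$c<\Phi(y)$. If $\gamma\equiv y$ and $c<\sqrt{nU(y)}$, the solution of
\eqref{ric} takes negative values, so that $\Phi\geq\sqrt{nU}$. By concatenation,
every admissible pair on $[0,T]$ satisfies
\begin{equation}\label{dpp}
u(0)>\Phi(\gamma(0))\ \Longrightarrow\ u(T)\geq\Phi(\gamma(T)).
\end{equation}

If $w\in\cS$ and $u(0)\geq w(\gamma(0))$, then $u\geq0$ by Lemma \ref{ode}. Hence
$\Phi\leq W$. If $\Phi\equiv\infty$, there is nothing more to prove. We assume
that $\Phi(y)<\infty$ for some $y$ and show that $\Phi\in\cS$, which gives
$\Phi=W$.

Let $c>\Phi(y)$, and let $\sigma$ be a unit speed minimizing geodesic from $y$ to
a point $y'$. Define $s(t)$ by $s(0)=0$ and $\sqrt n\,\dot s=ce^{2s/\sqrt n}$, up
to the finite time at which $s=d(y,y')$. For $\gamma=\sigma(s)$ and
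$u=ce^{2s/\sqrt n}$ we have
\[
\dot u=\frac{2u^2}{n}=|\dot\gamma|^2+\frac{u^2}{n}\geq L(\gamma,\dot\gamma,u).
\]
Applying \eqref{dpp} and letting $c\downarrow\Phi(y)$, we obtain
\eqref{harnack} for $\Phi$. In particular, $\Phi$ is finite everywhere and
locally Lipschitz.

Now fix $y_0\in N$ and $b>\big(\Phi(y_0)^2/n-U(y_0)\big)^{1/2}$. Let $y,y'$ be
close to $y_0$ and let $c$ be slightly larger than $\Phi(y)$. Let $\gamma$ be a
minimizing geodesic from $y$ to $y'$ with speed $b$, and put $u(t)=c+2b^2t$. The
pair $(\gamma,u)$ stays close to $(y_0,\Phi(y_0))$, so that
$L(\gamma,\dot\gamma,u)\leq2b^2=\dot u$. By \eqref{dpp},
\[
\Phi(y')\leq\Phi(y)+2b\,d(y,y').
\]
Thus $|D\Phi|^2\leq4(\Phi^2/n-U)$ at every point of differentiability, and
$\Phi\in\cS$.

Since $H(y,-p,-u)=H(y,p,u)$, the last Lipschitz estimate also shows that $-W$ is
a viscosity subsolution. For the supersolution property we use Perron's argument
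\cite{Ish}. Suppose that a $C^1$ function $\varphi$ touches $W$ from above at
$y_0$ and that $H(y_0,D\varphi(y_0),\varphi(y_0))<0$. Then $\varphi(y_0)>0$. For
small $r>0$, the function $\varphi_r=\varphi+d(\cdot,y_0)^2-r^2/2$ is positive and
satisfies $H(y,D\varphi_r,\varphi_r)<0$ in the ball of radius $r$ about $y_0$, and
it exceeds $W$ near the boundary of this ball. Replacing $W$ by
$\min\{W,\varphi_r\}$ in the ball produces an element of $\cS$ that is smaller
than $W$ at $y_0$, a contradiction.
\end{proof}

The size of $W$ can be read off from $U$. Put $\lambda=4/\sqrt n$ and
\[
\widehat U(y)=\sup_\sigma\int_0^\infty\lambda e^{-\lambda s}U(\sigma(s))\,ds,
\]
where $\sigma\colon[0,\infty)\to N$ ranges over the $1$-Lipschitz curves with
$\sigma(0)=y$.

\begin{theorem}\label{size}
Assume \textup{(H1)}.
\begin{enumerate}
\item We have $\frac n2\widehat U\leq W^2\leq n\widehat U$ on $N$.
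\item If $U\leq f(d(o,\cdot))$ for a point $o\in N$ and a continuous function
$f\geq0$ such that $e^{-\lambda r}f(r)$ is bounded and integrable on
$[0,\infty)$, then $W$ is finite.
\item If $N=\R$, then $W$ is finite if and only if
$e^{-4|y|/\sqrt n}\,V(y)$ is bounded and integrable.
\end{enumerate}
\end{theorem}

In particular, Theorem \ref{main} applies to every polynomial potential in any
number of fields.

\begin{proof}
We first note that if $P>0$ is locally Lipschitz and
\begin{equation}\label{P}
|DP|\leq\lambda(P-U)\quad\text{almost everywhere},
\end{equation}
then $w=\sqrt{nP}$ belongs to $\cS$. Indeed, $0\leq P-U\leq P$ and
\[
\frac14|Dw|^2=\frac{n|DP|^2}{16P}\leq\frac{(P-U)^2}{P}\leq P-U=\frac{w^2}n-U.
\]

For the upper bound in (1) we may assume that $U\not\equiv0$ and
$\widehat U\not\equiv\infty$. Following first a minimizing geodesic $\sigma$ of
length $r$ from $y$ to $y'$, we find that
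\[
\widehat U(y)\geq(1-e^{-\lambda r})\min_\sigma U+e^{-\lambda r}\widehat U(y').
\]
It follows that $\widehat U$ is finite, positive and locally Lipschitz. Letting
$y'\to y$, we see that it satisfies \eqref{P}. Hence $W^2\leq n\widehat U$.

For the lower bound, let $w\in\cS$ and $P=w^2/n$. Along a $1$-Lipschitz curve
$\sigma$, Lemma \ref{chain} gives
\[
\frac{dP}{ds}\leq\lambda\sqrt{P(P-U)}\leq\lambda\Big(P-\frac U2\Big).
\]
Multiplying by $e^{-\lambda s}$ and integrating, we get $P\geq\widehat U/2$.

To prove (2), choose $A>\sup_r e^{-\lambda r}f(r)$ and set
\[
Y(r)=e^{\lambda r}\Big(A+\lambda\int_r^\infty e^{-\lambda s}f(s)\,ds\Big).
\]
Then $Y'=\lambda(Y-f)>0$, so $P=Y(d(o,\cdot))$ satisfies \eqref{P}.

The sufficiency in (3) follows from (2) with $f(r)=U(r)+U(-r)$. Conversely, if
$W$ is finite, then $\widehat U(0)<\infty$, and the curves $\sigma(s)=\pm s$ give
the integrability. The boundedness follows from \eqref{harnack}.
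\end{proof}

\section{Optimality of the threshold}

Below the threshold there is no singularity theorem under (H1)--(H3). In
particular, if $W\equiv\infty$, then no rate of contraction is enough.

\begin{theorem}\label{sharp}
Assume \textup{(H1)}. Let $y\in N$ and $0\leq c<W(y)$. There exist a geodesically
complete metric $g$ on $M=\R\times S^n$ and a smooth map $\phi\colon M\to N$
such that \textup{(H2)} and \textup{(H3)} hold with $\Sigma=\{0\}\times S^n$, and
\[
\phi=y,\quad\theta=-c\quad\text{on }\Sigma.
\]
\end{theorem}

We use metrics $g=-dt^2+a(t)^2h$, where $h$ has constant sectional curvature
$K$. If $u=-n\dot a/a$, the slices have $\theta=-u$, and for every unit vector $e$
tangent to a slice we have $\Ric(\partial_t,e)=0$ and
\begin{equation}\label{RW}
\Ric(\partial_t,\partial_t)=\dot u-\frac{u^2}{n},\qquad
\Ric(e,e)=\frac{u^2-\dot u}{n}+\frac{(n-1)K}{a^2}.
\end{equation}

\begin{proof}
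By Theorem \ref{value} and the first paragraph of its proof, there is a piecewise
smooth curve $\gamma\colon[0,T]\to N$ with $\gamma(0)=y$ such that the solution of
\begin{equation}\label{sharp.1}
\dot u=|\dot\gamma|^2+\frac{u^2}{n}-U(\gamma),\qquad u(0)=c,
\end{equation}
exists on $[0,T]$ and has $u(T)<0$. We reparametrize $\gamma$ so that it is smooth
and is constant near $0$, near $T$ and near each former corner. This can be done
with an arbitrarily small change of $|\dot\gamma|^2-U(\gamma)$ in $L^1(0,T)$, so
we may keep $u(T)<0$.

Extend $\gamma$ to $\R$ by constants, and extend $u$ by \eqref{sharp.1}. For
$t\leq0$, $u$ stays between $c$ and $\sqrt{nU(y)}$. For $t\geq T$, it stays
between $u(T)$ and $-\sqrt{nU(\gamma(T))}$. Thus $u$ is smooth on $\R$, and
\[
a_0(t)=\exp\Big(-\frac1n\int_0^tu(s)\,ds\Big)
\]
is bounded below by a positive constant. Let $h$ be the unit round metric,
$a=\ep a_0$ with $\ep>0$, and $\phi(t,x)=\gamma(t)$. The slices are Cauchy
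hypersurfaces. Along a geodesic $\alpha=(t,x)$, the quantity $J=a^2|x'|_h$ is
constant and $(t')^2=J^2/a^2-g(\alpha',\alpha')$. Hence $t'$ and $|x'|_h$ are
bounded, and $g$ is geodesically complete.

It remains to check (H2). Put $E=u^2/n-U(\gamma)$. For
$X=\cosh\beta\,\partial_t+\sinh\beta\,e$, formulas \eqref{RW} and \eqref{sharp.1}
give
\[
\Ric(X,X)-|d\phi(X)|^2+U(\phi)
=\frac{\sinh^2\beta}{a_0^2}
\Big(\frac{n-1}{\ep^2}+\frac{n-1}{n}a_0^2E-\frac1na_0^2|\dot\gamma|^2\Big).
\]
On each component of $\R\setminus[0,T]$ we have $\dot\gamma=0$ and
$\dot E=2uE/n$, so that $a_0^2E$ is constant there. The last two terms in the
parentheses are therefore bounded on $\R$, and (H2) holds for small $\ep$.
\end{proof}

These spacetimes contain, besides $\phi$, a perfect fluid which exchanges energy
with it. The next examples solve \eqref{ES} itself and test the constant $n/4$ in
\eqref{KG}.

\begin{proposition}\label{exact}
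Let $V=\frac12m^2y^2$ with $m>0$. In each of the following cases there is a
solution of \eqref{ES} with Cauchy hypersurface $\Sigma=\T^n$ and
$\tau(\Sigma)=\infty$, such that $\theta$ and the component $y$ of $\phi$ are
constant on $\Sigma$ and
\[
\theta<-m\sqrt{\frac n{n-1}(y^2+b)}\quad\text{on }\Sigma.
\]
\begin{enumerate}
\item $0<b<(n-1)/n$ and $N=\R$.
\item $0<b<n/4$, $n\geq3$, and $N=\R\times\T^n$ with a suitable metric
$dy^2+f(y)^2|dx|^2$.
\end{enumerate}
\end{proposition}

In case (2) the function $w(y)$ of Corollary \ref{corKG} still belongs to $\cS$,
whatever $f$ is. So $n/4$ is the best constant valid for all these targets.

\begin{proof}
Let $(\mu,\kappa)=\big(m,\sqrt{n/(n-1)}\big)$ in case (1) and
$(\mu,\kappa)=\big(m/\sqrt{n-1},2/\sqrt n\big)$ in case (2), so that
$\sqrt b<1/\kappa$. Consider the planar system
\[
\dot y=\mu\eta,\qquad\dot\eta=\mu\big(\kappa\eta\sqrt{y^2+\eta^2}-y\big)
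\]
in the half strip $y\geq y_0$, $\sqrt b\leq\eta\leq1/\kappa$. If $y_0$ is large,
the vector field points strictly outward on both horizontal sides. The points of
the vertical side whose orbits leave through the top, and those whose orbits
leave through the bottom, form disjoint, nonempty, relatively open sets. Hence
some orbit satisfies $\sqrt b<\eta<1/\kappa$ as long as it exists. It exists for
all $t\geq0$, since $\dot y$ is bounded, and we extend it slightly to negative
times.

Put $u=m\big(\frac n{n-1}(y^2+\eta^2)\big)^{1/2}$, define $a>0$ by
$\dot a=-ua/n$, and let $h$ be the flat metric of $\T^n$. In case (1) we compute
$\dot u=\frac n{n-1}\dot y^2$ and $u^2/n-U=\frac1{n-1}\dot y^2$. In case (2) we
compute $\dot u=2\dot y^2$ and $u^2/n-U=\dot y^2$. By \eqref{RW},
$\Ric(\partial_t,\partial_t)=\dot y^2-U$ in both cases, while $\Ric(e,e)$ equals
$U$ in case (1) and $U+\frac{n-2}n\dot y^2$ in case (2).

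Thus the first equation of \eqref{ES} holds with $\phi=y(t)$ in case (1). In case
(2) it holds with $\phi(t,x)=(y(t),x)$, if we take a smooth $f>0$ on $\R$ with
$f(y(t))^2=\frac{n-2}na(t)^2\dot y(t)^2$; this is possible because $\dot y>0$.
The contracted Bianchi identity gives $G(\Box\phi-\nabla V,d\phi(\cdot))=0$. Since
$d\phi$ is surjective, the second equation holds too.
\end{proof}

\section{The case of equality}

We now let $\delta=0$ in Theorem \ref{main}. For constant $V$ the following
result is due to Andersson-Galloway \cite[Proposition 3.4]{AG}, whose deformation
argument we adapt.

\begin{theorem}\label{rigid}
Assume \textup{(H1)--(H3)}, with $\Sigma$ compact. Let $w\in\cS$ and
$\theta\leq-w(\phi)$ on $\Sigma$. Assume that all geodesics normal to $\Sigma$
are future complete. Then the normal exponential map is a diffeomorphism of
$[0,\infty)\times\Sigma$ onto the causal future $J^+(\Sigma)$, in which
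\begin{equation}\label{warp}
g=-dt^2+a^2h,\qquad a(t,x)=\exp\Big(-\frac1n\int_0^tw(\phi(s,x))\,ds\Big),
\end{equation}
where $h$ is the metric of $\Sigma$. The function $w(\phi)$ is smooth and
nondecreasing in $t$. If $n\geq3$, it depends on $t$ only, so that $J^+(\Sigma)$
is a warped product.
\end{theorem}

Together with Theorem \ref{sharp}, this settles the borderline case. The use of
non-normal geodesics below follows Galloway and Garc\'ia-Heveling \cite{GG}, who
treat constant $V$.

\begin{corollary}\label{iff}
Assume \textup{(H1)} and $V\not\equiv0$.
\begin{enumerate}
\item If \textup{(H2)} and \textup{(H3)} hold, $\Sigma$ is compact and
$\theta\leq-W(\phi)$ on $\Sigma$, then $M$ is future timelike geodesically
incomplete.
\item Let $y\in N$ and $c\geq0$. A future timelike geodesically complete
spacetime satisfying \textup{(H2)} and \textup{(H3)}, with $\Sigma$ compact and
$(\phi,\theta)=(y,-c)$ on $\Sigma$, exists if and only if $c<W(y)$.
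\end{enumerate}
\end{corollary}

\begin{proof}
In (1), $W$ is finite, so $W\in\cS$, and $W>0$ by \eqref{harnack}. Suppose that
$M$ is future timelike geodesically complete. By Theorem \ref{rigid}, $g$ has the
form \eqref{warp} with $w=W$, and $W(\phi)\geq\min_\Sigma W(\phi)>0$ on
$J^+(\Sigma)$. Take a future directed unit speed timelike geodesic $\alpha$ which
leaves $\Sigma$ in a non-normal direction. The function
$\beta=-g(\alpha',\partial_t)$ satisfies
\[
\beta(0)>1,\qquad
\beta'=-g(\alpha',\nabla_{\alpha'}\partial_t)=\frac{W(\phi)}{n}(\beta^2-1).
\]
So $\beta$ blows up in finite time, a contradiction. Assertion (2) follows from
(1) and Theorem \ref{sharp}.
\end{proof}

We recall that in a globally hyperbolic spacetime every compact, connected,
embedded spacelike hypersurface without boundary is a Cauchy hypersurface
\cite{BILY,Gal}.

\begin{lemma}\label{deform}
Assume \textup{(H1)} and \textup{(H2)}, and that $M$ contains a future complete
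timelike geodesic. Let $w\in\cS$, and let $S$ be a smooth compact spacelike Cauchy
hypersurface on which $z:=-\theta-w(\phi)\geq0$. Then $z\equiv0$.
\end{lemma}

\begin{proof}
Suppose not, and choose a smooth $\chi\not\equiv0$ on $S$ with $0\leq\chi\leq z$.
Put $q=|k|^2+\Ric(\nu,\nu)$. Let $C$ be the sum of $\max_S|q|$ and of a common
Lipschitz constant, near $t=0$, of the functions
$t\mapsto w(\phi(\exp_x t\nu))$, $x\in S$. The solution $\eta$ of
\[
-\Delta_S\eta+(C+1)\eta=\chi
\]
is smooth, and it is positive by the strong maximum principle, as $S$ is
connected. For small $\ep>0$, the image $S_\ep$ of
$x\mapsto\exp_x(-\ep\eta(x)\nu)$ is a compact spacelike Cauchy hypersurface with
mean curvature
\[
\theta_\ep=\theta-\ep(\Delta_S\eta-q\eta)+O(\ep^2).
\]
Hence, on $S_\ep$,
\[
-\theta_\ep-w(\phi)\geq z+\ep(\Delta_S\eta-C\eta)-O(\ep^2)
=z-\ep\chi+\ep\eta-O(\ep^2)>0.
\]
By Theorem \ref{main}, $\tau(S_\ep)<\infty$. This contradicts the existence of a
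future complete timelike geodesic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rigid}]
Let $\Psi(t,x)=\exp_x(t\nu)$, and let $T^*>0$ be the supremum of all $T$ such that
$d\Psi$ is invertible on $[0,T]\times\Sigma$. By Lemma \ref{embed}, $\Psi$ is an
embedding on $[0,T^*)\times\Sigma$, where $g=-dt^2+h_t$. Its slices are Cauchy
hypersurfaces. Let $-u$ be their mean curvature and $k^\circ$ the trace free part
of $k$. The Raychaudhuri equation and (H2) give
\begin{equation}\label{rigid.1}
\partial_tu=|k^\circ|^2+\frac{u^2}n+\Ric(\partial_t,\partial_t)
\geq|k^\circ|^2+L(\phi,d\phi(\partial_t),u).
\end{equation}
Lemma \ref{ode} shows that $u\geq w(\phi)$, and then Lemma \ref{deform} shows that
$u=w(\phi)$ on $[0,T^*)\times\Sigma$. In particular $w(\phi)$ is smooth, and Lemma
\ref{chain} yields, for every tangent vector $Y$,
\begin{equation}\label{rigid.2}
du(Y)\leq|d\phi(Y)|^2+\frac{u^2}{n}-U(\phi).
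\end{equation}

Comparing \eqref{rigid.1} with \eqref{rigid.2}, we find that $k^\circ=0$, and that
equality holds in \eqref{rigid.2} for $Y=\partial_t$ and in (H2) for
$X=\partial_t$. The first of these facts gives $\partial_th_t=-\frac2nuh_t$, which
is \eqref{warp}. If $T^*$ were finite, then $\Psi^*g=-dt^2+a^2h$ would hold at
$t=T^*$ by continuity. Since $a>0$, $d\Psi$ would be invertible at $t=T^*$, and so
slightly beyond. Hence $T^*=\infty$. Every point of $J^+(\Sigma)$ lies on a normal
geodesic \cite[Theorem 14.44]{ON}, so $\Psi$ is onto.

Next we differentiate \eqref{rigid.2} with respect to $Y$, and (H2) along the unit
hyperboloid, at the point of equality $\partial_t$. We obtain
\begin{align*}
du(Y)&=2G(d\phi(\partial_t),d\phi(Y))&&\text{for all }Y,\\
\Ric(\partial_t,Y)&=G(d\phi(\partial_t),d\phi(Y))&&\text{for all }Y\perp\partial_t.
\end{align*}
Thus $\partial_tu=2|d\phi(\partial_t)|^2\geq0$. For $Y\perp\partial_t$, the Codazzi
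equation and $k=-\frac unh_t$ give
\[
\frac12du(Y)=\Ric(\partial_t,Y)=(\dv k-d\tr k)(Y)=\frac{n-1}{n}du(Y).
\]
If $n\geq3$, this forces $du(Y)=0$, and $u$ depends on $t$ only.
\end{proof}

\section{Steep potentials}

The singularity theorems above do not use the wave equation. With its help we can
pass the growth rate $e^{4|y|/\sqrt n}$ of Theorem \ref{size}. In this section
$N=\R$, and $V$ may change sign. We consider two conditions at an end $\pm\infty$,
each required only for $\pm y$ large, with constants that may depend on the end.
\begin{itemize}
\item[(a)] $V(y)\leq Ae^{\mu|y|}$ for some $A>0$ and $0<\mu<4/\sqrt n$.
\item[(b)] $\pm V'(y)\geq\mu V(y)$ for some $\mu>2/\sqrt{n-1}$.
\end{itemize}

\begin{theorem}\label{steep}
Let $V\in C^\infty(\R)$ satisfy \textup{(a)} or \textup{(b)} at each end. For
every $R>0$ there are constants $C,K>0$, depending only on $n$, $V$ and $R$, with
the following property. If \textup{(H2)} and \textup{(H3)} hold,
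$\Box\phi=V'(\phi)$ in $M$, $\delta>0$, and
\[
|\phi|\leq R,\quad\theta\leq-C-\delta\quad\text{on }\Sigma,
\]
then $\tau(\Sigma)\leq K/\delta$.
\end{theorem}

\begin{corollary}
The conclusion of Theorem \ref{steep} holds if, near each end, either $V$ is
bounded above, or $V>0$ and $V'/V$ has a limit in $[-\infty,\infty]$.
\end{corollary}

\begin{proof}
In the first case (a) holds. In the second, (a) holds if the limit of $\pm V'/V$
is less than $4/\sqrt n$. Otherwise (b) holds, since $2/\sqrt{n-1}<4/\sqrt n$.
\end{proof}

This includes all finite sums of real exponentials with polynomial coefficients,
as well as potentials such as $e^{y^2}$ and $e^{e^y}$. In the proof of the theorem
we change the metric conformally and absorb the resulting Hessian into the mean
curvature, as is done for Bakry-\'Emery spacetimes in \cite{GW,WW}.

\begin{proof}[Proof of Theorem \ref{steep}]
Put $b_\pm=0$ if (a) holds at $\pm\infty$. Otherwise put $b_\pm=2/((n-1)\mu)$,
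with $\mu$ from (b). Then
\[
c_0:=\tfrac12\big(1-(n-1)\max\{b_+,b_-\}^2\big)>0.
\]
Choose $\psi\in C^\infty(\R)$ such that $0\leq\psi''\leq c_0$, $\psi=0$ on
$[-R,R]$, and $\psi'=\pm b_\pm$ near $\pm\infty$. Then $\psi\geq0$ and
\begin{equation}\label{psi}
1-\psi''-(n-1)(\psi')^2\geq c_0.
\end{equation}
Let $O$ be the union of those half lines $\{\pm y>R\}$ for which $b_\pm=0$. The
function $\psi$ vanishes on $O$. By (b), the function
\[
\widetilde U=e^{-2\psi}(U-\psi'V')
\]
is nonpositive near each end with $b_\pm>0$, so it is bounded above on
$\R\setminus O$.

Set $\omega=\psi(\phi)$ and $\tilde g=e^{2\omega}g$. Then $\Sigma$ is a Cauchy
hypersurface for $\tilde g$, with lifespan
$\tilde\tau(\Sigma)\geq\tau(\Sigma)$. Its mean curvature is unchanged, because
$\omega$ and $d\omega$ vanish at its points. Written with the Hessian of
$\tilde g$, the conformal transformation rule is
\[
\widetilde{\Ric}=\Ric-(n-1)\big(\widetilde\nabla^2\omega
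+d\omega\otimes d\omega\big)-(\Box\omega)\,g.
\]
By the wave equation, $\Box\omega=\psi'V'+\psi''g^{-1}(d\phi,d\phi)$. Along a unit
speed timelike geodesic $\alpha$ of $\tilde g$ we have
$\tilde g^{-1}(d\phi,d\phi)\geq-\dot\phi^2$. Using (H2) and $\psi''\geq0$, we
obtain
\[
\widetilde{\Ric}(\dot\alpha,\dot\alpha)+(n-1)\ddot\omega
\geq\big(1-\psi''-(n-1)(\psi')^2\big)\dot\phi^2-\widetilde U(\phi).
\]

Let $0<T<\tilde\tau(\Sigma)$, take $\alpha$ and $u$ from Lemma \ref{focus} for
the metric $\tilde g$, and put $v=u+(n-1)\dot\omega$. Then $v(0)\geq C+\delta$ and
\begin{equation}\label{steep.1}
\dot v\geq\frac1n\big(v-(n-1)\psi'\dot\phi\big)^2
+\big(1-\psi''-(n-1)(\psi')^2\big)\dot\phi^2-\widetilde U(\phi).
\end{equation}
Since $(n-1)^2(\psi')^2\leq n-1$, \eqref{psi} and the Cauchy-Schwarz inequality
give
\begin{equation}\label{steep.2}
\dot v\geq\frac{v^2}{K}-\widetilde U(\phi),\qquad K:=n+\frac{n-1}{c_0}.
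\end{equation}

Fix $\mu\in(0,4/\sqrt n)$ such that $e^{-\mu|y|}U$ is bounded above on $O$.
Define $w=C$ on $\R\setminus O$ and $w(y)=Ce^{\mu(|y|-R)/2}$ on $O$. We choose $C$
so large that
\[
\widetilde U\leq\frac{C^2}{K}\ \text{ on }\R\setminus O,\qquad
\frac14(w')^2+U\leq\frac{w^2}{n}\ \text{ on }O.
\]
Let $z=v-w(\phi)$. When $\phi\in O$, the right side of \eqref{steep.1} equals
$L(\phi,\dot\phi,v)$, so $\dot z\geq(v^2-w^2)/n$ as in Lemma \ref{ode}. When
$\phi\notin O$, the function $w(\phi)$ is at its minimum, so its derivative
vanishes wherever it exists, and \eqref{steep.2} gives $\dot z\geq(v^2-w^2)/K$.
Thus $\dot z\geq z^2/K$ almost everywhere, as long as $z>0$. Since
$z(0)\geq\delta$, we conclude that $T<K/\delta$.
\end{proof}

Some hypothesis on $V$ is needed, even for solutions of \eqref{ES}.

\begin{proposition}
There is a smooth $V\geq0$ on $\R$ such that, for every integer $j\geq1$,
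equations \eqref{ES} have a solution with Cauchy hypersurface $\Sigma=\T^n$ for
which $\phi=0$ and $\theta<-\sqrt{2j}$ on $\Sigma$, and $\tau(\Sigma)=\infty$.
\end{proposition}

\begin{proof}
Choose $V>0$ inductively so that, for every $j\geq1$, we have $V'>0$ on
$(2j-1,2j)$, $V'(2j)=0>V''(2j)$, and
\[
e^{-6j}V(2j)>j+\max_{[0,2j-1]}V.
\]
The expanding, spatially flat, homogeneous and isotropic solutions of \eqref{ES}
are given by
\[
\ddot\phi+\theta\dot\phi+V'(\phi)=0,\qquad
\theta=\sqrt{\frac{2n}{n-1}\rho},\qquad\rho=\frac12\dot\phi^2+V(\phi).
\]
They satisfy $|\dot\rho|=\theta\dot\phi^2\leq3\rho|\dot\phi|$. The point
$(\phi,\dot\phi)=(2j,0)$ is a saddle, and we take the orbit which leaves it at
$t=-\infty$ with $\dot\phi<0$. As long as $\dot\phi<0$ and $\phi\geq0$, we have
$\rho\geq e^{-6j}V(2j)$. Hence $\dot\phi^2>2j$ while $\phi\in[0,2j-1]$. In
$(2j-1,2j)$ the velocity cannot return to zero, because $V'>0$ there. For the
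same two reasons the orbit cannot converge to a rest point with
$\phi\in[0,2j)$. So it reaches $\phi=0$ in finite time, with $\theta>\sqrt{2j}$.
Reversing time gives the required solution.
\end{proof}

\section{Nonminimal coupling}

Finally we take $n=3$, $N=\R$ and $V=\frac12m^2\phi^2$ with $m\geq0$, and couple
the field to the scalar curvature with a constant $\xi>0$. With $F=1-\xi\phi^2$,
the equations are
\begin{equation}\label{NM}
\begin{aligned}
F\Ric&=d\phi\otimes d\phi+\nabla^2F+\Big(V+\frac12\Box F\Big)g,\\
\Box\phi&=m^2\phi+\xi\Scal\,\phi.
\end{aligned}
\end{equation}
They degenerate where $F=0$, and as in \cite{BFK} we consider solutions with
$F>0$. We assume no positive lower bound for $F$ and no bound for $d\phi$. The
range of $\xi$ below contains the interval $0<\xi\leq1/6$ considered there.

\begin{theorem}
Let $0<\xi\leq1$, and let $(M,g,\phi)$ be a solution of \eqref{NM} with $F>0$
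which satisfies \textup{(H3)}. If $\delta>0$ and
\[
\theta+\nu(\log F)\leq-m\sqrt{\frac{32}{5\xi F}}-\delta\quad\text{on }\Sigma,
\]
then $\tau(\Sigma)\leq4/\delta$.
\end{theorem}

\begin{proof}
Write $Q=g^{-1}(d\phi,d\phi)$. The trace of the first equation in \eqref{NM} and
the second equation give
\[
F\Scal=Q+3\Box F+4V,\qquad\Box F=-2\xi Q-4\xi V-2\xi^2\phi^2\Scal.
\]
Eliminating $\Scal$, we get
\[
\big(F+6\xi(1-F)\big)\Box F=-2\xi Q-4\xi(1+\xi\phi^2)V.
\]
Since $0<F\leq1$, the factor on the left is at least $\min\{1,6\xi\}\geq\xi$.
Along a unit speed timelike geodesic $\alpha$ we have $-Q\leq\dot\phi^2$, and
therefore $\Box F\leq2\dot\phi^2$. With $p=\dot F/F$, the first equation in
\eqref{NM} now yields
\[
\Ric(\dot\alpha,\dot\alpha)\geq\frac{\ddot F-V}{F}=\dot p+p^2-\frac VF.
\]

Let $0<T<\tau(\Sigma)$, and take $\alpha$ and $u$ from Lemma \ref{focus}. Put
$v=u-p$, $w=m\sqrt{32/(5\xi F)}$ and $z=v-w$. Then $z(0)\geq\delta$ and
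$\dot w=-pw/2$. Also $V/F\leq\frac5{64}w^2$, because $\xi\phi^2<1$. Minimizing
over $p$, we find
\begin{align*}
\dot z&\geq\frac13(v+p)^2+p^2+\frac12pw-\frac5{64}w^2\\
&\geq\frac14v^2-\frac18vw-\frac18w^2=\frac18z(2z+3w).
\end{align*}
Hence $z$ stays positive and $\dot z\geq z^2/4$, so that $T<4/\delta$.
\end{proof}

\appendix
\section{Classical facts on normal geodesics}

We record two standard facts in the form in which they were used. We assume (H3)
and write $\Psi(t,x)=\exp_x(t\nu)$ for $x\in\Sigma$.

\begin{lemma}\label{focus}
Let $0<T<\tau(\Sigma)$. There exist a future directed unit speed geodesic
$\alpha\colon[0,T]\to M$, normal to $\Sigma$ at $\alpha(0)$, and a smooth function
$u$ on $[0,T]$ such that
\[
u(0)=-\theta(\alpha(0)),\qquad
\dot u\geq\frac{u^2}{n}+\Ric(\dot\alpha,\dot\alpha).
\]
\end{lemma}

\begin{proof}
Some point $q\in J^+(\Sigma)$ has Lorentzian distance greater than $T$ from
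$\Sigma$. Since $\Sigma$ is a spacelike Cauchy hypersurface, this distance is
realized by a geodesic $\alpha$ which is normal to $\Sigma$ and has no focal point
before $q$ \cite[Theorem 14.44]{ON}. For $t\in[0,T]$, the map $\Psi(t,\cdot)$ is
therefore a spacelike immersion near $\alpha(0)$. Let $-u(t)$ be its mean
curvature at $\alpha(t)$. The Raychaudhuri equation reads
$\dot u=|k|^2+\Ric(\dot\alpha,\dot\alpha)$, and $|k|^2\geq u^2/n$.
\end{proof}

\begin{lemma}\label{embed}
Let $\Sigma$ be compact. If $\Psi$ is defined and $d\Psi$ is invertible on
$[0,T]\times\Sigma$, then $\Psi$ is injective there.
\end{lemma}

\begin{proof}
By the Gauss lemma, $\Psi^*g=-dt^2+h_t$ with $h_t$ Riemannian. A timelike curve
meets $\Sigma$ at most once, so $\Psi^{-1}(\Sigma)=\{t=0\}$. Suppose that
$\Psi(t_1,x_1)=\Psi(t_2,x_2)$; we may assume $t_2>0$. Lift the geodesic
$s\mapsto\Psi(t_2-s,x_2)$, $0\leq s\leq t_2$, through the local isometry $\Psi$,
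starting at $(t_1,x_1)$. The coordinate $t$ decreases along the lift and does not
vanish for $s<t_2$, so by compactness the lift exists up to $s=t_2$. It ends at
$(0,x_2)$ with velocity $-\partial_t$. Being a geodesic, it is the curve
$s\mapsto(t_2-s,x_2)$. Hence $(t_1,x_1)=(t_2,x_2)$.
\end{proof}

\end{document}
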